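\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Sharp degrees for simultaneous embeddings]
{Sharp degrees for simultaneous embeddings of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Cohn \cite{C} proved that any two division rings over a field lie in a
common division ring. His construction leaves the class of rings finite
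over their centers, and L.~Small asked whether one can stay inside this
class. Throughout, a \emph{division algebra} $D/K$ is a division ring of
finite dimension over its center $K$. Rowen and Saltman \cite{RS} showed
that the answer to Small's question is no in general, and yes for two
division algebras $D_i/K_i$ whose centers are finitely generated over a
common perfect field $k$. If $d_i=\deg D_i$ and $K_i$ is separable of degree
$e_i$ over a rational function field over $k$, their construction gives a
common overalgebra of degree $\lcm(d_1^2e_1^2,d_2^2e_2^2)$. They asked for the
lowest possible bound on this degree. We know of no later improvement.

We begin with two counterexamples, which show how much can be hoped for. We
then attach to a division algebra $D$ over an arbitrary field $k$ an
invariant $\delta(D/k)$, and prove that \emph{any family $\{D_i\}$, finite or
infinite, embeds in one division algebra of degree $N$ as soon as every
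$\delta(D_i/k)$ divides $N$} (Theorem~\ref{main}). No perfectness,
separability or finite generation is assumed. This has the following
consequences.
\begin{itemize}
\item The theorem of Rowen and Saltman holds over every field, with degree
$\lcm(d_1^2e_1,d_2^2e_2)$ (Corollary~\ref{fg}). This bound is attained over
$\Q$ (Corollary~\ref{sharp}).
\item Over an algebraically closed field the centers may be arbitrary, and
the least degree is exactly $\lcm(d_1,d_2)$. Small's question has a positive
answer for all pairs over $k$ if and only if $k$ is algebraically closed or
real closed (Theorem~\ref{closed}).
\item In positive characteristic we decide, for every family of division
algebras, whether a common overalgebra exists, and we find all its possible
degrees (Theorem~\ref{charp}).
\end{itemize}

The method of forcing an embedding with the Weil transfer of a
Brauer--Severi variety, and then checking Saltman's index reduction formula
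\cite{Sa} one prime at a time, comes from \cite{RS}; see \cite{FSS} and
\cite{T} for related embedding problems. Our additions are the invariant
$\delta$, a class of algebras to which further algebras can be adjoined
without raising the degree, and the use of symmetric powers of the center in
place of a rational subfield. Symmetric powers have been used to study
zero-cycles and Brauer--Severi varieties in \cite{Kr} and \cite{Ko}. Note
that tensor products would not suffice, since $D_1\otimes_kD_2$ can have zero
divisors even when $k$ is algebraically closed \cite{RS2}.

\section{Two counterexamples}

We write $[A]$ for the Brauer class of a central simple algebra $A/F$, and
we write Brauer groups additively. The scalar extension of $A$ to a field $M$
is $A_M$, and $n_p$ is the largest power of the prime $p$ dividing $n$. We use
freely that $\ind A_M$ divides $\ind A$, that $\ind A$ divides
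$[M:F]\ind A_M$ when $M/F$ is finite, and that multiplying a Brauer class by
an integer prime to $p$ does not change the $p$-part of its index.

Both examples rest on the following observation, as does the example in
\cite[\S1]{RS}.

\begin{lem}\label{nec}
Let the division algebra $D/K$ be a subring of the division algebra $E/F$.
Then $KF$ is a field of finite degree over $F$, and $D_{KF}$ is a division
algebra. Moreover $[E_{KF}]=[D_{KF}]+[C]$, where $C/KF$ is central simple and
\[
\deg E=[KF:F]\,\deg D\,\deg C .
\]
\end{lem}

\begin{proof}
The subrings $KF$ and $DF$ are domains of finite dimension over $F$, hence
division rings. Since $D_{KF}$ is simple, it is isomorphic to $DF$. The
centralizer of $KF$ in $E$ has class $[E_{KF}]$ and degree $\deg E/[KF:F]$,
and it equals $DF\otimes_{KF}C$, where $C$ is the centralizer of $DF$.
\end{proof}

Our first example bounds the degree from below. Take integers $d>1$ and
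$e\ge1$ such that every prime factor of $e$ divides $d$ and
$de\not\equiv2\pmod4$. Let $r$ be the product of the primes dividing $d$. If
$r$ is even then so is $de/r$. Hence the Chinese remainder theorem gives an
integer $u$ such that $u$ and $1-ude/r$ are both prime to $r$.

Let $K/\Q$ be cyclic of degree $e$, and choose two primes $q_1,q_2$ that are
inert in $K$. Let $D_1/K$ be the division algebra whose only nonzero local
invariants are $1/d$ and $-1/d$, at $q_1$ and $q_2$. Corestriction preserves
local invariants, so $\beta=\Cor_{K/\Q}[D_1]$ has invariants $\pm1/d$ at the
same primes. Let $D_2/\Q$ be the division algebra of class $u(d/r)\beta$. Then
$\deg D_1=d$ and $\deg D_2=r$.

\begin{proposition}\label{lower}
Every division algebra containing copies of $D_1$ and $D_2$ has degree
divisible by $ed^2$.
\end{proposition}

\begin{proof}
Let $E/F$ contain both, and set $N=\deg E$. By Lemma~\ref{nec}, $(D_2)_F$ is
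a division algebra. A subfield of $K$ of prime degree $p$ has local degree
$p$ at $q_1$ and $q_2$, and $p\mid r$, so it lowers the index of $D_2$.
Therefore $K\cap F=\Q$ and $KF=K\otimes_\Q F$. Lemma~\ref{nec} now gives
\[
[E_{KF}]=[(D_1)_{KF}]+[C_1],\qquad [E]=[(D_2)_F]+[C_2],
\]
with $\deg C_1=n:=N/(de)$ and $\deg C_2=N/r$. Multiplying the first equation by
$n$ and corestricting to $F$, we get $n(e[E]-\beta_F)=0$.

Suppose $d\nmid n$. Then there is a prime $p\mid d$ with $n_p\mid d/r$. In
the $p$-primary component of $\Br(F)$ we therefore have
$(d/r)\beta_F=(de/r)[E]$, and so $[C_2]=(1-ude/r)[E]$ in that component. By the
choice of $u$, the $p$-part of $\ind C_2$ is $N_p$. This is impossible, as
$\ind C_2$ divides $N/r$. Thus $d\mid n$.
\end{proof}

The second example extends \cite[Proposition~1.1]{RS} from $\Q$ to almost
every field. When we speak of algebras over $k$, the field $k$ is central and
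all embeddings are $k$-linear.

Let $k$ be neither algebraically closed nor real closed. Then $k(\sqrt{-1})$
is not algebraically closed, so there are finite extensions
$k(\sqrt{-1})\subseteq k'\subset k''$ with $k''/k'$ of prime degree $q$ and
either cyclic or purely inseparable. In the first case form the twisted
polynomial ring $k''[y;\sigma]$, with $\sigma$ generating $\Gal(k''/k')$. In
the second case write $k''=k'(x)$ and form the differential polynomial ring
$k''[y;d/dx]$. The ring of fractions $\Delta$ is a division algebra of degree
$q$ with center $k'(t)$, where $t=y^q$, and it is split by $k''(t)$.

\begin{proposition}\label{none}
No division algebra over $k$ contains both $\Delta$ and the algebraic closure
$\bar k$.
\end{proposition}

\begin{proof}
Suppose $E/F$ contains both, and set $\ell=\bar k\cap F$. In characteristic
$p>0$ the perfect closure $k^{1/p^\infty}\subseteq\bar k$ generates a finite
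purely inseparable extension of $F$. Some power of the Frobenius map therefore
sends $k^{1/p^\infty}$ into $F$, and so $k^{1/p^\infty}\subseteq F$. Thus in
every characteristic $\bar k/\ell$ is Galois, and
$[\bar k:\ell]=[\bar kF:F]$ is finite. By the Artin--Schreier theorem,
$\ell(\sqrt{-1})$ is algebraically closed. The field $k'(t)F$ contains $\ell$
and a square root of $-1$, so it contains a copy of $k''$ over $k'$. Hence it
splits $\Delta$, contradicting Lemma~\ref{nec}.
\end{proof}

\section{Positive results}

Fix an arbitrary field $k$. An \emph{affine} algebra is a finitely generated
$k$-algebra. A field, or a central simple algebra, is called \emph{finitely
generated} if its center is a finitely generated field extension of $k$. By
adjoining structure constants to $k$, one sees that every division algebra
over $k$ is a directed union of finitely generated division subalgebras of
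the same degree.

For an affine algebra $R$, let $\delta(R)$ be the gcd of the $k$-dimensions of
the finite dimensional $R$-modules. If there is a homomorphism $R\to R'$, then
$\delta(R)$ divides $\delta(R')$. For a central simple algebra $A$ whose center
contains $k$, in particular for a field, we define
\[
\delta(A)=\delta(A/k)=\lcm\{\delta(R): R\subseteq A\text{ an affine subalgebra}\}.
\]
This is a positive integer or $\infty$, and $\infty$ divides no integer.
Clearly $A\subseteq A'$ implies that $\delta(A)$ divides $\delta(A')$ when the
latter is finite. If $k'$ is a central subfield of $A$ finite over $k$, then
\begin{equation}\label{tower}
\delta(A/k)=[k':k]\,\delta(A/k').
\end{equation}

Varieties are integral and quasi-projective. The \emph{index} $I(X)$ of a
variety $X$ is the gcd of the degrees of its closed points. We need two known
facts.
\begin{itemize}
\item[(F1)] If $X$ is regular, then $I(U)=I(X)$ for every nonempty open
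$U\subseteq X$. If $X$ is smooth, then $I(X)$ is also the gcd of the degrees
of the closed points with separable residue field
\cite[Proposition~6.8 and Theorem~9.2]{GLL}.
\item[(F2)] If $\cA$ is an Azumaya algebra on a regular variety, then the
index of any fiber of $\cA$ divides the index of the generic fiber. (A regular
system of parameters reduces this to a discrete valuation ring, where it
follows from the properness of generalized Brauer--Severi schemes.)
\end{itemize}

A \emph{model} of a finitely generated central simple algebra $A/K$ is an
Azumaya algebra $\cA$ over a regular affine domain $R$ with field of fractions
$K$, such that $\cA\otimes_RK=A$. Models exist. Given one, we write
$X=\Spec R$ and let $Y\to X$ be the Brauer--Severi scheme of $\cA$. Then $Y$ is
a regular variety and $k(Y)$ is the generic splitting field of $A$.

\begin{lem}\label{model}
In this notation, $\delta(A)=\delta(\cA)=\deg A\cdot I(Y)$. In particular
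$\delta(k(V))=I(V)$ for every regular variety $V$.
\end{lem}

\begin{proof}
The finite dimensional simple $\cA$-modules correspond to the closed points
$x\in X$. The one at $x$ has dimension
$\deg A\cdot[k(x):k]\ind\cA_x$. The gcd of the degrees of the closed points of
$Y$ over $x$ is $[k(x):k]\ind\cA_x$. Hence $\delta(\cA)=\deg A\cdot I(Y)$. By
(F1) this number does not change when we invert a nonzero $f\in R$. Every
affine subalgebra of $A$ lies in some $\cA[1/f]$, so $\delta(A)=\delta(\cA)$.
For the last statement take $A=k(V)$ and use (F1) again.
\end{proof}

It follows that $\deg D$ divides $\delta(D)$ for every division algebra $D$
with $\delta(D)$ finite. We call a central simple algebra $A$ \emph{tight}
(over $k$) if $\delta(A)=\deg A$. Thus a field $T$ is tight when
$\delta(T)=1$, and subfields of tight fields are tight.

\begin{lem}\label{tight}
Let $T$ be a finitely generated tight field, and let $M\supseteq k$ be a field.
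\begin{enumerate}
\item[(a)] $T/k$ is a regular extension. In particular $M\otimes_kT$ is a
domain; we write $MT$ for its field of fractions.
\item[(b)] $\ind B_{MT}=\ind B$ for every central simple algebra $B/M$.
\item[(c)] If $M$ is finitely generated and tight, then so is $MT$. In
particular $T(t_1,\dots,t_n)$ is tight.
\item[(d)] A finitely generated central simple algebra is tight if and only if
it has a finitely generated tight splitting field.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=k(V)$ with $V$ regular of index $1$. In characteristic $p>0$ there is
a closed point of degree prime to $p$. Its residue field is separable, so $V$
is smooth there. Thus $T/k$ is separable, and we may shrink $V$ to be smooth.
A finite extension of $k$ inside $T$ is tight, so it equals $k$ by
\eqref{tower}. This proves (a).

The smooth variety $V_M$ has a zero-cycle of degree $1$. For each closed point
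$v$ of $V_M$, the index of $B$ divides $[M(v):M]\ind B_{M(v)}$, which divides
$[M(v):M]\ind B_{MT}$ by (F2). This gives (b). Part (c) holds because a product
of zero-cycles of degree $1$ has degree $1$.

By Lemma~\ref{model}, $A$ is tight if and only if its generic splitting field
$k(Y)$ is tight. If $T$ splits $A$, then $k(Y)$ embeds in a purely
transcendental extension of $T$. So (d) follows from (c).
\end{proof}

The next lemma supplies tight fields. We write $R_{m'/m}$ for the Weil
transfer.

\begin{lem}\label{sym}
\begin{enumerate}
\item[(a)] Let $Y$ be a smooth geometrically integral $k$-variety of positive
dimension, and let $e$ be a multiple of $I(Y)$. Then $k(Y^e)^{S_e}$ is tight.
\item[(b)] Let $Y$ be a smooth variety of index $1$ over a field $k'$. Let $m$
be a field, and let $m'$ be a finite \'etale $m$-algebra that is also a
$k'$-algebra. Then $R_{m'/m}(Y_{m'})$ is a smooth variety of index $1$
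over~$m$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a prime $p$. For a field $m$, let $m^{(p)}$ be the fixed field of a Sylow
pro-$p$ subgroup of its absolute Galois group. An $m$-variety with an
$m^{(p)}$-point has index prime to $p$, so it suffices to find such points.

(a) Let $P$ be the absolute Galois group of $k^{(p)}$. Applying (F1) to the
complements of finite sets, we find infinitely many separable closed points
$y\in Y$ with $(\deg y)_p\mid e$. The $P$-orbits on the geometric points over
$y$ have $p$-power size, so the smallest has size dividing $(\deg y)_p$. Hence
there are infinitely many disjoint $P$-orbits of one size $p^j$ dividing $e$.
A union of $e/p^j$ of them is a $k^{(p)}$-point of the smooth variety
$(Y^e\setminus\text{diagonals})/S_e$, whose function field is $k(Y^e)^{S_e}$.

(b) By Lemma~\ref{tight}(a), $Y$ is geometrically integral, so its transfer is
smooth and geometrically integral. By (F1), $Y$ has a separable closed point
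of degree prime to $p$. Hence $Y$ has a point over every extension of $k'$
whose absolute Galois group is pro-$p$. The algebra $m'\otimes_mm^{(p)}$ is a
product of such fields, and $Y(m'\otimes_mm^{(p)})$ is the set of
$m^{(p)}$-points of the transfer.
\end{proof}

We now recall the index reduction formula. Let $L/F$ be a finite separable
field extension and $A/L$ a central simple algebra. Let $W(A)$ be the Weil
transfer to $F$ of the Brauer--Severi variety of $A$. It is geometrically
integral, and $A$ is split by the field $L\otimes_FF(W(A))$. Let $\Sigma$ be
the set of $F$-embeddings of $L$ into a separable closure of $F$. For
$\alpha=(a_\sigma)\in\Z^\Sigma$, put $w(\alpha)=\sum a_\sigma$, and let
$F(\alpha)$ be the fixed field of the stabilizer of $\alpha$ in the absolute
Galois group.

If $M\supseteq F(\alpha)$ is a field, the factors of $L\otimes_FM=\prod L_j$
correspond to the orbits of the absolute Galois group of $M$ on $\Sigma$, and
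$\alpha$ has a constant value $a_j$ on the $j$th orbit. Set
\begin{equation}\label{Aalpha}
A^\alpha_M=\sum_j a_j\Cor_{L_j/M}[A_{L_j}]\in\Br(M),
\qquad A^\alpha=A^\alpha_{F(\alpha)} .
\end{equation}
By the double coset formula, $A^\alpha_M$ is the restriction of $A^\alpha$ to
$M$. The class $A^\alpha$ is additive in $[A]$, and
$(B_L)^\alpha=w(\alpha)[B_{F(\alpha)}]$ for $B$ central simple over $F$.

\begin{thm}[{Saltman \cite[p.~332]{Sa}}]\label{saltman}
For every central simple algebra $B/F$,
\[
\ind B_{F(W(A))}=\gcd_{\alpha\in\Z^\Sigma}\;
[F(\alpha):F]\,\ind\big([B_{F(\alpha)}]+A^\alpha\big).
\]
\end{thm}

This is the case $n=1$ of the formula as it is quoted in
\cite[Theorem~2.5]{RS}. There $\alpha$ is taken modulo $\deg A$, which gives
the same gcd.

Call an algebra $A$ over $k$ \emph{$N$-adjoinable} if, for every finitely
generated tight division algebra $E$ of degree $N$, there is a finitely
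generated tight division algebra of degree $N$ containing both $E$ and $A$.
Subalgebras of $N$-adjoinable algebras are $N$-adjoinable. The following
criterion is the main step.

\begin{proposition}\label{key}
Let $F_0$ be a finitely generated field, $L_0/F_0$ a separable field extension
of degree $e$, and $A/L_0$ a central simple algebra of degree $d$. Put $N=de$,
and assume that
\begin{enumerate}
\item[(i)] the field $T=F_0(W(A))$ is tight;
\item[(ii)] $N_p$ divides $[F_0(\alpha):F_0]\ind A^\alpha$ whenever $p$ is a
prime not dividing $w(\alpha)$.
\end{enumerate}
Then $A$ is $N$-adjoinable.
\end{proposition}

\begin{proof}
Let $E/Z$ be a finitely generated tight division algebra of degree $N$, and
let $S\supseteq Z$ be a finitely generated tight splitting field. Then $Z$ is
tight. With the notation of Lemma~\ref{tight}(a), put $F=F_0Z$ and $L=L_0Z$.
Since $F/F_0$ is regular, $L/F$ and $L_0/F_0$ have the same set $\Sigma$, on
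which the two Galois groups induce the same permutations. In particular
$F(\alpha)=F_0(\alpha)Z$ and $[F(\alpha):F]=[F_0(\alpha):F_0]$. Set
\[
C=E_L\otimes_LA_L^{\rm op},\qquad F'=F(W(C)),\qquad E'=E_{F'} .
\]

We first show that $E'$ is a division algebra. By Theorem~\ref{saltman}, its
index is the gcd of the numbers $[F_0(\alpha):F_0]\ind\gamma_\alpha$, where
\[
\gamma_\alpha=(1+w(\alpha))[E_{F(\alpha)}]-A^\alpha_{F(\alpha)} .
\]
Fix $\alpha$ and a prime $p$. We must show that $N_p$ divides
$[F_0(\alpha):F_0]\ind\gamma_\alpha$.

Suppose $p\nmid w(\alpha)$. The field $F_0(\alpha)S$ splits $E$, so over it
$\gamma_\alpha$ becomes the restriction of $-A^\alpha$. By
Lemma~\ref{tight}(b), this restriction has index $\ind A^\alpha$. Hence
$\ind A^\alpha$ divides $\ind\gamma_\alpha$, and (ii) applies.

Suppose $p\mid w(\alpha)$. Let $T_\alpha$ be the field
$F_0(\alpha)\otimes_{F_0}T$. Since $L_0\otimes_{F_0}T$ splits $A$, formula
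\eqref{Aalpha} shows that $T_\alpha$ splits $A^\alpha$. Over $T_\alpha Z$,
therefore, $\gamma_\alpha$ becomes a prime-to-$p$ multiple of
$[E_{T_\alpha Z}]$. By (i) and Lemma~\ref{tight}(b), $E_{TZ}$ has index $N$.
Since $[T_\alpha Z:TZ]=[F_0(\alpha):F_0]$, it follows that $N$ divides
$[F_0(\alpha):F_0]\ind E_{T_\alpha Z}$. Taking $p$-parts gives the claim. Thus
$E'$ is a division algebra of degree $N$.

Next, the field $L'=L\otimes_FF'$ splits $C$, so
$A_{L'}\otimes_{F'}E'^{\rm op}\cong M_{dN}(L')$. The simple module of this
algebra has dimension $dNe=N^2$ over $F'$. It is therefore a one dimensional
right vector space over $E'$, and the action of $A_{L'}$ on it embeds $A$
in~$E'$.

Finally, the field $TS\supseteq F$ is tight by Lemma~\ref{tight}(c). It splits
$E$, and $L\otimes_FTS$ splits $A$ and hence $C$. So $W(C)_{TS}$ is the Weil
transfer of a projective space, and is rational. Its function field is thus
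tight, contains $F'$, and splits $E'$. By Lemma~\ref{tight}(d), $E'$ is tight.
\end{proof}

We apply this criterion twice: first to regular centers, and then to a finite
extension of the ground field.

\begin{lem}\label{regular}
Let $D/K$ be a finitely generated division algebra with $K/k$ regular. If
$\delta(D)$ divides $N$, then $D$ is $N$-adjoinable.
\end{lem}

\begin{proof}
By Lemma~\ref{model}, replacing $D$ by $D(t)$ does not change $\delta(D)$. So
we may take a model $\cA$ with $X$ smooth, geometrically integral and of
positive dimension. Put $d=\deg D$ and $e=N/d$. Then $I(Y)$ divides $e$.

The group $S_e$ acts faithfully on $M=k(X^e)$. Let $F_0$ be its fixed field,
and let $L_0$ be the fixed field of the stabilizer of $1$. Then
$[L_0:F_0]=e$ and $\Sigma=\{1,\dots,e\}$. The first projection $\pi_1:X^e\to X$
embeds $K$ in $L_0$. Put $A=D_{L_0}$. It suffices to check (i) and (ii) of
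Proposition~\ref{key}.

The variety $W(A)_M$ is the generic fiber of $Y^e\to X^e$, and $\Gal(M/F_0)=S_e$
acts on it by permuting the factors. Hence $F_0(W(A))=k(Y^e)^{S_e}$, and (i)
is Lemma~\ref{sym}(a).

Let $\alpha=(a_1,\dots,a_e)$, with $w=w(\alpha)$ prime to $p$. The orbit of
$\alpha$ under $S_e$ has $o=[F_0(\alpha):F_0]$ elements. Their sum is a
constant vector $(b,\dots,b)$, so $ow=eb$, and $e_p$ divides $o$. Moreover
$A^\alpha_M$ is the generic fiber of the class $\sum_ja_j\pi_j^*[\cA]$ on
$X^e$. The fiber of this class at the generic point of the small diagonal
$X\subseteq X^e$ is $w[D]$. By (F2), $d_p$ divides $\ind A^\alpha$. This
proves (ii).
\end{proof}

\begin{lem}\label{constants}
Let $k'/k$ be a separable extension of finite degree $c$. Let $D/K$ be a
finitely generated division algebra over $k'$, of degree $d$, that is tight
over $k'$. Then $D$ is $cd$-adjoinable over $k$.
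\end{lem}

\begin{proof}
By Lemma~\ref{tight}, $K/k'$ is regular. Take a model with $X$ smooth over
$k'$. Then $Y$ is smooth of index $1$ over $k'$. Let $F_0$ be the function
field of $R_{k'/k}X$, which is regular over $k$, and let $L_0=k'\otimes_kF_0$.
The projection $(R_{k'/k}X)_{k'}\to X$ embeds $K$ in $L_0$. Put $A=D_{L_0}$.
The generic fiber of $R_{k'/k}Y\to R_{k'/k}X$ is $W(A)$. So condition (i) of
Proposition~\ref{key} follows from Lemma~\ref{sym}(b).

For (ii), let $\tilde k/k$ be the Galois closure of $k'/k$, and identify
$\Sigma$ with the set of $k$-embeddings $k'\to\tilde k$. Suppose
$p\nmid w(\alpha)$. Let $P$ be a Sylow $p$-subgroup of the stabilizer of
$\alpha$ in $\Gal(\tilde k/k)$, and let $m=\tilde k^P$. Then
\[
F_0(\alpha)\subseteq m\otimes_kF_0,\qquad [m:k]_p=[F_0(\alpha):F_0]_p .
\]
The nontrivial $P$-orbits in $\Sigma$ contribute multiples of $p$ to
$w(\alpha)$. So there is a $\sigma\in\Sigma$, fixed by $P$, with
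$p\nmid a_\sigma$. Use $\sigma$ to regard $k'$ as a subfield of $m$, and write
$k'\otimes_km=m\times m'$ accordingly. Then
\[
(R_{k'/k}X)_m=X_m\times_mR_{m'/m}(X_{m'}).
\]
Let $M$ be the function field of $X_m\times_mR_{m'/m}(Y_{m'})$. It contains
$m\otimes_kF_0$. We have $L_0\otimes_{F_0}M=M\times(m'\otimes_mM)$, and $A$
splits over the second factor, because the corresponding point of $X$ lifts
to $Y$. By \eqref{Aalpha}, $A^\alpha_M=a_\sigma[D_M]$.

By Lemma~\ref{sym}(b), and Lemma~\ref{tight}(b) with ground field $m$, the
index of $D_M$ equals that of $D$ over $m(X_m)=K\otimes_{k'}m$. Hence $d$
divides $[m:k']\ind D_M$, and $cd$ divides $[m:k]\ind D_M$. Taking $p$-parts
gives (ii).
\end{proof}

It remains to treat inseparable centers, which occur only when $k$ is
imperfect. We use the classical construction of division algebras from
differential polynomial rings (see \cite[Chapter~1]{J}), choosing the
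derivation so that $\delta$ does not grow.

\begin{lem}\label{insep}
Every finitely generated division algebra $D/K$ embeds in a finitely generated
division algebra $D'/K'$ with $K'/k$ separable and $\delta(D')=\delta(D)$.
\end{lem}

\begin{proof}
Suppose $K/k$ is not separable, and let $p$ be the characteristic. We embed $D$
in a finitely generated $D'$ with $\deg D'=p\deg D$ and
$\delta(D')=\delta(D)$. Since the degree divides $\delta$, this step can be
repeated only finitely often, and the lemma follows.

Take a model $\cA/R$ with $\Omega_{R/k}$ free. Choose a finite dimensional
simple $\cA$-module $V$ with $(\dim_kV)_p=\delta(D)_p$, and let $\fm\subset R$
be its annihilator. The field $\kappa=R/\fm$ is inseparable over $k$, since
otherwise $R$ would be smooth at $\fm$. Thus $\Omega_{\kappa/k}\ne0$, and so
$d\fm$ spans a proper subspace of $\Omega_{R/k}\otimes\kappa$. After inverting
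an element outside $\fm$, we can therefore choose a basis $dx,dx_2,\dots,dx_n$
of $\Omega_{R/k}$ such that $d\fm$ lies in the span of $dx_2,\dots,dx_n$
modulo $\fm$.

Let $\partial$ be the $k$-derivation of $R$ with $\partial x=1$ and
$\partial x_j=0$. Then $\partial\fm\subseteq\fm$. Also $\partial^p=0$, since
$\partial^p$ is a derivation killing $x$ and all the $x_j$. With
$R_0=\ker\partial$, it follows that $R=\bigoplus_{j<p}R_0x^j$
\cite[Theorem~27.3]{M}. The domain $R_0$ is affine by the Artin--Tate lemma,
and regular by faithfully flat descent.

Derivations of the center of an Azumaya algebra extend to the algebra
\cite{BK}, and those vanishing on the center are inner. Extend $\partial$ to
$\cA$ and write $\partial^p=\ad u$. Since $\partial$ commutes with $\ad u$, we
have $\partial u\in R$. Also $\partial^{p-1}(\partial u)=[u,u]=0$, so
$\partial u\in\partial R$. Changing $u$ by an element of $R$, we may assume
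$\partial u=0$. Let $\cB=\cA[y;\partial]$, so that $ya-ay=\partial a$ for
$a\in\cA$. This is a domain, $z=y^p-u$ is central in it, and
$\cB=\bigoplus_{j<p}\cA[z]y^j$ is projective of rank $(p\deg D)^2$ over the
regular domain $R_0[z]$.

We claim that $\cB$ is Azumaya over $R_0[z]$. It suffices to show that each
geometric fiber $\bar\cB=\bigoplus_{j<p}\bar\cA y^j$ is simple. Let $J$ be a
nonzero ideal. Commutation with $x$ lowers a positive degree in $y$ by exactly
one, so $J\cap\bar\cA\neq0$. As $\bar\cA$ is Azumaya over $\bar R$, we get
$J\cap\bar R\ne0$. Commutation with $y$ now lowers the degree in $x$, and so
$1\in J$. Thus $\cB$ is a model of a division algebra $D'\supseteq D$ of degree
$p\deg D$.

An $\cA$-module $U$ yields the $\cB$-module $(\cB/z\cB)\otimes_\cA U$, of
dimension $p\dim_kU$. So $\delta(D')$ divides $p\,\delta(D)$. On the other hand,
$\partial$ acts on the simple algebra $\cA/\fm\cA$, and
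$V\cong(\cA/\fm\cA)f$ for an idempotent $f$. The rule $y\cdot v=\partial(v)f$
makes $V$ a $\cB$-module. Hence $\delta(D')$ divides
$\gcd(p\,\delta(D),\dim_kV)=\delta(D)$. The reverse divisibility holds because
$D\subseteq D'$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $k$ be any field, $\{D_i\}$ any family of division algebras over $k$, and
$N$ a positive integer. The following are equivalent.
\begin{enumerate}
\item $\delta(D_i/k)$ divides $N$ for every $i$.
\item All the $D_i$ embed over $k$ in one division algebra $E$ with
$\deg E=\delta(E/k)=N$.
\end{enumerate}
The center of such an $E$ is a regular extension of $k$. If the family is
finite and its members are finitely generated, then $E$ can be taken finitely
generated.
\end{thm}

\begin{proof}
Clearly (2) implies (1). If $E$ is tight, then so are its finitely generated
division subalgebras of degree $N$. Their centers are tight, hence regular, by
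Lemma~\ref{tight}. So the center of $E$ is regular over $k$.

Over every field there are finitely generated tight division algebras of every
degree $n$. Indeed, let $\sigma$ permute the variables of $M=k(x_1,\dots,x_n)$
cyclically. The ring of fractions of $M[y;\sigma]$ has degree $n$ and is split
by the rational field $M(y^n)$.

Next we show that a finitely generated division algebra $D/K$ with
$\delta(D)\mid N$ is $N$-adjoinable. By Lemma~\ref{insep} we may assume that
$K/k$ is separable. The algebraic closure $k'$ of $k$ in $K$ is then separable
of some finite degree $c$, and $K/k'$ is regular. By \eqref{tower},
$\delta(D/k')$ divides $N/c$. Apply Lemma~\ref{regular} over $k'$, starting
from the algebra of degree $N/c$ just constructed. This embeds $D$ in a
finitely generated division algebra of degree $N/c$ that is tight over $k'$.
By Lemma~\ref{constants} that algebra is $N$-adjoinable over $k$, and so is
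$D$. Adjoining one algebra at a time, we obtain (2) for finite families of
finitely generated algebras, with $E$ finitely generated.

Now assume (1) for an arbitrary family. Let $\lambda$ range over the finite
subsets of the disjoint union of the $D_i$. For each $D_i$ that meets
$\lambda$, choose a finitely generated division subalgebra $D_{i,\lambda}$
containing $\lambda\cap D_i$. By the previous paragraph there are a tight
division algebra $E_\lambda$ of degree $N$ and embeddings
$\phi_{i,\lambda}:D_{i,\lambda}\to E_\lambda$. Choose an ultrafilter containing
all the sets $\{\lambda:\lambda\supseteq\lambda_0\}$, and let $E$ be the
ultraproduct of the $E_\lambda$. By \L o\'s's theorem, $E$ is a division algebra
of degree $N$. For $a\in D_i$, the element $\phi_{i,\lambda}(a)$ is defined for
almost all $\lambda$, and $a\mapsto(\phi_{i,\lambda}(a))_\lambda$ embeds $D_i$
in $E$.

Finally, every affine subalgebra of $E$ lies in a subalgebra $\cA$ that is free
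of finite rank over a central affine subalgebra. Such an $\cA$ is finitely
presented over $k$, so it has a homomorphism to $E_\lambda$ for almost all
$\lambda$. Therefore $\delta(\cA)$ divides $N$, and $E$ is tight.
\end{proof}

\begin{cor}\label{fg}
Let $k$ be any field, and let $D_1/K_1,\dots,D_s/K_s$ be finitely generated
division algebras over $k$. Put $d_i=\deg D_i$, and let $e_i$ be the degree of
$K_i$ over some purely transcendental extension $F_i$ of $k$, where $F_i=k$ is
allowed. For every common multiple $N$ of the numbers $d_i^2e_i$, the $D_i$ embed
in a finitely generated division algebra of degree $N$ whose center is regular
over $k$.
\end{cor}

\begin{proof}
The regular representation embeds $D_i$ in $M_n(F_i)$, where $n=d_i^2e_i$, and
$\delta(M_n(F_i))=n$ by Lemma~\ref{model}. So $\delta(D_i)$ divides $d_i^2e_i$.
\end{proof}

This contains Theorems~2.7 and~2.9 of \cite{RS}.

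\section{The best bounds}

We first compare Corollary~\ref{fg} with Proposition~\ref{lower}.

\begin{cor}\label{sharp}
For the algebras $D_1,D_2$ of Proposition~\ref{lower}, the degrees of the
division algebras containing both are exactly the multiples of
\[
ed^2=\lcm(\dim_\Q D_1,\dim_\Q D_2).
\]
Thus the bound of Corollary~\ref{fg} is attained over $\Q$.
\end{cor}

\begin{proof}
We have $\dim_\Q D_1=ed^2$, and $\dim_\Q D_2=r^2$ divides $ed^2$.
\end{proof}

Over other ground fields $\delta$ can be much smaller than $d^2e$, and then
Theorem~\ref{main} gives the exact answer for every family.

\begin{thm}\label{closed}
Let $\{D_i\}$ be a family of division algebras over $k$, with arbitrary
centers.
\begin{enumerate}
\item[(a)] If $k$ is algebraically closed, then the $D_i$ embed over $k$ in a
division algebra of degree $N$ if and only if every $\deg D_i$ divides $N$.
\item[(b)] If $k$ is real closed and every $\deg D_i$ divides $N$, then the
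$D_i$ embed over $k$ in a division algebra of degree $2N$.
\item[(c)] Over every other field $k$, there are two division algebras that
embed in no common division algebra over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) the condition is necessary by Lemma~\ref{nec}. Every variety has index
$1$ over an algebraically closed field, and index at most $2$ over a real
closed field. Applying Lemma~\ref{model} to the finitely generated subalgebras
of $D_i$, we see that $\delta(D_i)$ divides $\deg D_i$ in the first case and
$2\deg D_i$ in the second. Now use Theorem~\ref{main}. Part (c) is
Proposition~\ref{none}.
\end{proof}

Now let $D/K$ be any division algebra of characteristic $p>0$. Every subfield
$\ell\subseteq\bar\F_p$ is normal over $\F_p$. So the compositum $K\ell$ and the
\emph{field of constants} $K\cap\bar\F_p$ are well defined.

There is a largest subfield $\ell(D)\subseteq\bar\F_p$ such that $D_{K\ell(D)}$
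is a division algebra. To see this, note that for finite $\ell$ the extension
$K\ell/K$ is cyclic and is determined by its degree $n$. The algebra $D_{K\ell}$
is a division algebra if and only if, for each prime $q$, $D$ remains a division
algebra over the subextension of degree $n_q$. Hence the finite fields $\ell$
with this property are closed under composita, and $\ell(D)$ is their union.

\begin{thm}\label{charp}
Let $\{D_i/K_i\}$ be any nonempty family of division algebras of characteristic
$p>0$. Let $k_i$ be the field of constants of $K_i$, and put
$\ell=\bigcap_i\ell(D_i)$. The $D_i$ embed, as rings, in a common division
algebra of degree $N$ if and only if for every $i$ the number
\[
n_i=[k_i\ell:\ell]\,\deg D_i
\]
is finite and divides $N$. In particular, a common overalgebra exists if and
only if the $n_i$ are bounded, and its least degree is then $\lcm_i n_i$.
\end{thm}

\begin{proof}
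Suppose $E/F$ has degree $N$ and contains every $D_i$. Let $\ell'$ be the field
of constants of $F$. Since $K_iF\supseteq K_i\ell'$, Lemma~\ref{nec} gives
$\ell'\subseteq\ell(D_i)$ for all $i$. So $\ell'\subseteq\ell$. By Galois theory
$[k_i\ell:\ell]$ divides $[k_i\ell':\ell']=[k_iF:F]$, which divides $[K_iF:F]$.
By Lemma~\ref{nec} again, $n_i$ divides $N$.

Conversely, suppose every $n_i$ divides $N$. The scalar extension
$D_i'=(D_i)_{K_i\ell}$ is a division algebra over $\ell$. Its center is regular
over $k_i\ell$, because $K_i$ is regular over the perfect field $k_i$. Hence, for
each finitely generated division subalgebra of $D_i'$ over $k_i\ell$ of the same
degree, the variety $Y$ of Lemma~\ref{model} is geometrically integral. This
variety is defined over a finite field. By the Lang--Weil estimates \cite{LW} it
has points over all sufficiently large finite extensions of that field, and so it
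has a zero-cycle of degree $1$. Thus $\delta(D_i'/k_i\ell)=\deg D_i$, and
\eqref{tower} gives $\delta(D_i'/\ell)=n_i$. Now apply Theorem~\ref{main} with
ground field $\ell$.
\end{proof}

In \cite[Remark~2.1]{RS} it is asked whether two division algebras of degrees
$q^{t_1}$ and $q^{t_2}$, with $q$ prime, embed in one of degree $q^t$, and whether
$t$ is bounded in terms of $t_1$ and $t_2$. Over an algebraically closed field the
best value is $t=\max(t_1,t_2)$, by Theorem~\ref{closed}. Over $\Q$ there is no
bound. Indeed, Corollary~\ref{sharp} with $d=q$ and $e=q^j$, $j\ge1$, gives two
algebras of degree $q$ for which the least degree is $q^{j+2}$. However, some $t$
always exists for finitely generated algebras.

\begin{cor}
Over any field $k$, finitely many finitely generated division algebras of
$q$-power degree embed in a common division algebra of $q$-power degree.
\end{cor}

\begin{proof}
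For a field $m$, let $\tilde m$ be the fixed field of a Sylow pro-$q$ subgroup of
its absolute Galois group, replaced by its perfect closure if the characteristic
is not $q$. The finite subextensions of $\tilde m/m$ have degree prime to $q$, and
the finite extensions of $\tilde m$ have $q$-power degree. Let $D/K$ be one of the
given algebras. By Sylow's theorem, $\tilde k$ embeds in $\tilde K$ over $k$. So $D$
remains a division algebra over the compositum $K\tilde k\subseteq\tilde K$. This
algebra is finitely generated over $\tilde k$, and its invariant $\delta$ over
$\tilde k$ is a power of $q$ by Lemma~\ref{model}. Apply Theorem~\ref{main} with
ground field $\tilde k$.
\end{proof}

In characteristic $0$ our bound is attained, but it need not be the least degree
for an individual pair, as one sees by taking $D_1=D_2$ to be a noncommutative
division algebra with center $\Q$. We leave open whether there is a formula for
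each pair in characteristic $0$ as explicit as that of Theorem~\ref{charp}.

\end{document}
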